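\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\gL}{\mathrel{\mathsf{L}}}
\newcommand{\gR}{\mathrel{\mathsf{R}}}
\newcommand{\gJ}{\mathrel{\mathsf{J}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\NL}{\textsf{NL}}
\newcommand{\PTIME}{\textsf{PTIME}}
\newcommand{\PSPACE}{\textsf{PSPACE}}

\title{The Complexity of Saturation and Full Saturation\\ for Families of DFAs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
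\maketitle

\begin{abstract}
A family of deterministic finite automata (FDFA) reads an ultimately periodic word as a pair consisting of a prefix and a period.
It is saturated if it gives the same answer on all normalized pairs that describe the same word, and fully saturated if it does so on all pairs.
Bohn, Li, L\"oding and Schewe (ICALP 2025) state that both properties are decidable in polynomial time.
We determine the complexity of both problems.
Saturation is \NL-complete and decidable in near-linear time: for $n$ leading states, progress automata with at most $k$ states, and a fixed alphabet, time $O(nk\,\alpha(k))$ suffices, where $\alpha$ is the inverse Ackermann function.
A randomized algorithm is near-linear for arbitrary alphabets.
Full saturation, in contrast, is \PSPACE-complete, even for saturated FDFAs over two letters, and its shortest counterexamples have length $k^{\Theta(n)}$ in the worst case.
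This corrects the earlier statement and settles a question of Calbrix, Nivat and Podelski from 1993.
Finally, we show how the polynomial-time active learner that was based on the test for full saturation can be repaired.
\end{abstract}

\section{Introduction}

Two regular $\omega$-languages are equal as soon as they contain the same ultimately periodic words $ux^\omega$.
Such a language can therefore be described by finite automata that read the pairs $(u,x)$~\cite{CNP93}.
In a \emph{family of DFAs} (FDFA)~\cite{Kla94,ABF18}, a leading transition system reads $u$, and the state it reaches selects a progress DFA that reads $x$.
The pair is \emph{normalized} if $x$ loops on this state.
FDFAs are used in automata learning and, more recently, in probabilistic model checking~\cite{BKS26}.

One infinite word is described by many pairs, and an FDFA need not treat them alike.
It is \emph{saturated} if it is consistent on normalized pairs, and \emph{fully saturated} if it is consistent on all pairs.
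The main theorem of Bohn, Li, L\"oding and Schewe~\cite[Theorem~1]{BLLS25} states that each of these properties can be decided in polynomial time, and that each failure is witnessed by two pairs of polynomial length.
The previous upper bound was \PSPACE~\cite{ABF18}.

Our first contribution improves the result on saturation from polynomial to near-linear time, and from \PTIME{} to \NL-completeness (Theorem~\ref{thm:sat}).
Let $n$ be the number of leading states and $k$ the size of the largest progress DFA.
The main task is to compare every period with its powers.
For each of the $nk$ progress states, the algorithm of~\cite{BLLS25} evaluates up to $k$ powers of a word of length up to $k$, which gives the bound $O(nk^3)$ for this step.
We decide the same question without evaluating any power.
Periods that are rotations of each other are collected in the components of a graph, and two searches of each component suffice.
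For a fixed alphabet, the whole test takes time $O(nk\,\alpha(k))$.
Like~\cite{BLLS25}, we assume here that progress DFAs keep track of the leading state.
Without this convention the time is $O(n^2k\,\alpha(nk))$, and this is essentially optimal under the strong exponential time hypothesis (Proposition~\ref{prop:seth}).

Our second contribution concerns full saturation, for which the theorem of~\cite{BLLS25} is incorrect.
Shortest witnesses can have superpolynomial length, and the decision problem is \PSPACE-complete (Theorem~\ref{thm:full}).
The cause is that the powers of a non-normalized period pass through several leading states, so that one period can be subjected to many independent tests.
This also affects the active learner of~\cite{BLLS25}.
No learner of that kind exists unless $\PTIME=\PSPACE$, but polynomial time is recovered if hypotheses only have to be saturated (Theorem~\ref{thm:learn}).
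Table~\ref{tab} gives an overview.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
 & stated in~\cite{BLLS25} & this paper\\
\hline
saturation: complexity & in \PTIME & \NL-complete\\
saturation: time, fixed alphabet & polynomial & $O(nk\,\alpha(k))$\\
saturation: time, any alphabet $\Sigma$ & polynomial & $O(|\Sigma|\,nk\log k)$, randomized\\
full saturation: complexity & in \PTIME & \PSPACE-complete\\
full saturation: shortest witness & polynomial & $k^{\Theta(n)}$\\
\hline
\end{tabular}
\caption{Worst-case bounds for FDFAs of size $(n,k)$.}
\label{tab}
\end{table}

\smallskip\noindent\textbf{Organization.}
After the related work, Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:sat} treats saturation.
Section~\ref{sec:full} treats full saturation and the application to learning.
Section~\ref{sec:concl} lists what remains open.

\smallskip\noindent\textbf{Related work on the saturation problems.}
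Calbrix, Nivat and Podelski~\cite{CNP93} asked for an efficient test of whether a regular set of words $u\$x$ depends only on $ux^\omega$.
This is the full saturation problem.
Ciancia and Venema~\cite{CV19} characterized the property by invariance under shifts and powers of the period, and proved it decidable.
We take two ideas from~\cite{BLLS25}.
The first is that invariance under shifts should be tested first, because it gives the progress DFAs a monoid structure.
The second is the use of a prime number of blocks, which appears there in the hardness proof for almost saturation.
Our reduction starts from the intersection problem for finite monoids of Fleischer and Kufleitner~\cite{FK18}.

\smallskip\noindent\textbf{Related work concerning the algorithmic tools.}
The relation between $st$ and $ts$ is a standard notion of conjugacy in semigroups~\cite{KM09}, and the identities in Lemma~\ref{lem:shift} are those of shift equivalence in symbolic dynamics~\cite{LM95}.
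Cayley graphs and union--find were used in~\cite{FK15} to compute conjugacy classes of linked pairs.
Our randomized step adapts the associativity test of Rajagopalan and Schulman~\cite{RS00}.
The conditional lower bound follows the pattern of those for DFA intersection~\cite{OW20}.
To our knowledge, the criterion in Lemma~\ref{lem:key}, on which the near-linear bound rests, is new.

\section{Preliminaries}\label{sec:prelim}

Transition systems and DFAs are deterministic and complete.
We write $q\cdot x$ for the state reached from $q$ on $x$, and $\T(x)$ for the state that $\T$ reaches on $x$ from its initial state.
An \emph{FDFA} $\F=(\T,\D)$ over $\Sigma$ consists of a transition system $\T$ with state set $Q$ and a DFA $\D_q$ for every $q\in Q$.
Its \emph{size} is $(n,k)$ if $|Q|=n$ and the largest $\D_q$ has $k$ states. We assume $k\ge2$.
For $x\in\Sigma^+$, let $\F(q,x)$ be $1$ if $\D_q$ accepts $x$, and $0$ otherwise.
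The pair $(u,x)\in\Sigma^*\times\Sigma^+$ is \emph{accepted} if $\F(\T(u),x)=1$, and \emph{normalized} if $\T(ux)=\T(u)$.

A \emph{witness} consists of an accepted pair $(u,x)$ and a rejected pair $(v,y)$ with $ux^\omega=vy^\omega$.
The FDFA is \emph{fully saturated} if there is no witness, and \emph{saturated} if there is no witness made of two normalized pairs.
The words described by the accepted normalized pairs of a saturated FDFA are the ultimately periodic words of a unique regular $\omega$-language~\cite{ABF18}, which we call its language.

Unless we say otherwise, we follow the convention of~\cite{BLLS25} that the progress DFAs \emph{track} $\T$:
\[
\D_q(x)=\D_q(y)\quad\Longrightarrow\quad q\cdot x=q\cdot y .
\]
This can be enforced by a product with $\T$.
For a state $s=\D_q(x)$ we then write $\tau(s)=q\cdot x$.
FDFAs are given by transition tables, which have at most $|\Sigma|n(k+1)$ entries, and time is measured on a random access machine.
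The tables may contain unreachable states. Except in the logarithmic-space algorithm, we delete these first.

We call $\F$ \emph{loopshift-stable} if $\F(p,ax)=\F(p\cdot a,xa)$ whenever $a\in\Sigma$ and $p\cdot ax=p$.
We call it \emph{power-stable} if $\F(q,x)=\F(q,x^j)$ whenever $q\cdot x=q$ and $j\ge1$.
Dropping the conditions $p\cdot ax=p$ and $q\cdot x=q$ gives the \emph{full} versions of these properties.

\begin{lemma}[\cite{CV19,BLLS25}]\label{lem:char}
An FDFA is (fully) saturated if and only if it is (fully) loopshift-stable and (fully) power-stable.
\end{lemma}
\begin{proof}
The conditions are clearly necessary.
Conversely, let $ux^\omega=vy^\omega$ with $|v|\le|u|$.
Shifting $|u|-|v|$ times turns $(v,y)$ into a pair $(u,z)$, and shifts preserve normalization.
Now $x^\omega=z^\omega$, so $x^{|z|}=z^{|x|}$, and power-stability applies.
\end{proof}

For a finite monoid $M$, we fix $\pi\ge1$ such that $x^\pi$ is idempotent for all $x\in M$.
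Green's relations are defined by $x\gL y$ if $Mx=My$, by $x\gR y$ if $xM=yM$, and by $x\gJ y$ if $MxM=MyM$.
An $\mathsf H$-class is a non-empty intersection of an $\mathsf L$-class and an $\mathsf R$-class.
We say that $x$ is \emph{strictly below} $y$ if $MxM\subsetneq MyM$.
We use three standard facts~\cite[Chapter~3]{Pin86}.
\begin{itemize}
\item[(G1)] If $x\gL y$, then $xz\gL yz$ and $x\gJ y$.
\item[(G2)] If $x\in My$ and $x\gJ y$, then $x\gL y$.
\item[(G3)] If $x^2\gJ x$, then the $\mathsf H$-class of $x$ is a group. All its elements $y$ then satisfy $y^\pi=x^\pi$.
\end{itemize}

\section{Saturation}\label{sec:sat}

\begin{theorem}\label{thm:sat}
Let $\F$ range over FDFAs of size $(n,k)$ over $\Sigma$.
\begin{enumerate}
\item Saturation of $\F$ can be decided deterministically in time $O(|\Sigma|^2nk\,\alpha(k))$.
If $\F$ is not saturated, additional time $O(k\log k)$ yields two normalized pairs that it treats differently.
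They have the form $(u,ax),(ua,xa)$ with $|ax|<2k$, or $(u,x),(u,x^j)$ with $|x|\le k$ and $j<2k$.
In both cases $|u|<n$.
\item There is a randomized algorithm with running time $O(|\Sigma|\,nk\log k)$ that accepts every saturated FDFA and rejects every other FDFA with probability at least $1/2$.
\item Deciding saturation is \NL-complete. Membership does not need the tracking convention, and hardness holds for $n=1$ and $|\Sigma|=2$.
\end{enumerate}
\end{theorem}

We prove the first item in Sections~\ref{sec:monoid} and~\ref{sec:power}, and the other two in Section~\ref{sec:variants}.

\subsection{From loopshift-stability to a monoid}\label{sec:monoid}

\begin{lemma}\label{lem:loopshift}
Loopshift-stability can be decided in time $O(|\Sigma|^2nk\,\alpha(k))$.
If it fails, we obtain a violation $(p,ax)$ with $|ax|<2k$.
The same holds for full loopshift-stability.
\end{lemma}
\begin{proof}
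Fix $p\in Q$ and $a\in\Sigma$, and let $q=p\cdot a$.
We compare two DFAs.
The first is $\D_p$ started in $\D_p(a)$, where a state $s$ is final if $\tau(s)=p$ and $s$ is accepting in $\D_p$.
The second is $\D_q$, where $s$ is final if $\tau(s)=p$ and $s\cdot a$ is accepting in $\D_q$.
Both reject $x$ if $q\cdot x\ne p$.
Otherwise they compute $\F(p,ax)$ and $\F(q,xa)$.
The algorithm of Hopcroft and Karp~\cite{HK71,Tar75} decides their equivalence in time $O(|\Sigma|k\,\alpha(k))$, and finds a separating word of length at most $2k-2$ if they differ.
There are $|\Sigma|n$ choices of $p$ and $a$.
For the full version, omit the conditions on $\tau$.
\end{proof}

For non-empty words $x,y$, write $(q,x)\approx(q,y)$ if $q\cdot x=q\cdot y$ and $\F(q,xz)=\F(q,yz)$ for all $z\in\Sigma^*$ with $q\cdot xz=q$.
In particular, this holds if $q\cdot x=q\cdot y$ and $\D_q(x)=\D_q(y)$.
The next lemma is a form of the monoid property observed in~\cite{BLLS25}.

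\begin{lemma}\label{lem:congr}
Let $\F$ be loopshift-stable and $(q,x)\approx(q,y)$.
Then $(q,xb)\approx(q,yb)$ for all $b\in\Sigma$, and $(p,ax)\approx(p,ay)$ whenever $p\cdot a=q$.
\end{lemma}
\begin{proof}
The first claim is immediate.
For the second, let $p\cdot axz=p$. Then $q\cdot xza=q$, and so
$\F(p,axz)=\F(q,xza)=\F(q,yza)=\F(p,ayz)$.
\end{proof}

We now give every $\D_q$ a fresh initial state $\iota_q$, which has the outgoing transitions of the old initial state and no incoming ones.
Let $S_q$ be the set of states reached by non-empty words, so $|S_q|\le k$.
A breadth-first search provides an access word $w_s$ of length at most $k$ for each $s\in S_q\cup\{\iota_q\}$.

Let $A=Q\times\Sigma$ be the set of transitions of $\T$.
For a transition $e=(p,a)$ that enters $q$, and for $s\in S_q\cup\{\iota_q\}$, put
\[
\lambda_e(s)=\D_p(aw_s)\in S_p .
\]
If $w_s=w_tb$, then $\lambda_e(s)=\lambda_e(t)\cdot b$.
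Hence all maps $\lambda_e$ can be tabulated in time $O(|\Sigma|nk)$.

Consider a family $\equiv$ of equivalence relations, one on each $S_q$.
We call it \emph{admissible} if the following hold for all $q\in Q$, all $b\in\Sigma$, and all transitions $e$ entering $q$.
\begin{itemize}
\item[(A1)] If $s\equiv t$ in $S_q$, then $(q,w_s)\approx(q,w_t)$.
\item[(A2)] $\lambda_e(s\cdot b)\equiv\lambda_e(s)\cdot b$ for all $s\in S_q\cup\{\iota_q\}$.
\item[(A3)] If $s\equiv t$ in $S_q$, then $s\cdot b\equiv t\cdot b$ and $\lambda_e(s)\equiv\lambda_e(t)$.
\end{itemize}

\begin{lemma}\label{lem:adm}
Let $\F$ be loopshift-stable. Then the family given by $(q,w_s)\approx(q,w_t)$ is admissible.
Moreover, some admissible family can be computed in time $O(|\Sigma|^2nk\,\alpha(k))$.
\end{lemma}
\begin{proof}
For the given family, (A1) is trivial and (A3) follows from Lemma~\ref{lem:congr}.
For (A2), we have $(q,w_{s\cdot b})\approx(q,w_sb)$, and Lemma~\ref{lem:congr} gives $(p,aw_{s\cdot b})\approx(p,aw_sb)$ for $e=(p,a)$.

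The least family that satisfies (A2) and (A3) is contained in this one, so it also satisfies (A1).
We compute it by congruence closure with union--find.
A worklist initially holds the $O(|\Sigma|^2nk)$ pairs required by (A2).
When we remove a pair whose members lie in different classes of $S_q$, we unite these classes and insert the images of the pair required by (A3).
There are at most $k$ unions in $S_q$, so at most $\sum_q k\,(|\Sigma|+\mathrm{indeg}(q))=2|\Sigma|nk$ pairs are inserted.
Each operation takes amortized time $O(\alpha(k))$~\cite{Tar75}.
\end{proof}

Fix an admissible family.
For $e=(p,a)$ entering $q$, induction on $|x|$ with (A2) and (A3) gives
\begin{equation}\label{eq:left}
\D_p(ax)\equiv\lambda_e(\D_q(x))\qquad\text{for all }x\in\Sigma^*.
\end{equation}
We view $(q,x)$, for $x\in\Sigma^+$, as a path in $\T$, and thus as a word over $A$.
Identify the paths $(q,x)$ and $(q,y)$ if $\D_q(x)\equiv\D_q(y)$.
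Identify all words over $A$ that are not paths with a zero element $0$, and keep the empty word as a class $1$ of its own.
By (A1), identified paths have the same end points.
By (A3) and~\eqref{eq:left}, the identification is therefore a congruence on $A^*$.

Let $M$ be the quotient monoid. We use the same name for a word over $A$ and its image in $M$.
The elements other than $0$ and $1$ are the classes of $\equiv$.
The non-zero products $xe$ and $ex$, for $x\in M$ and $e\in A$, are given by the transitions of the progress DFAs and by the maps $\lambda_e$.
These two tables, the right and left \emph{Cayley graphs}, have $O(|\Sigma|nk)$ entries.

Let $E\subseteq M$ consist of the classes of non-empty closed paths.
Then $x\in E$ if and only if $x^\pi\notin\{0,1\}$, and $st\in E$ implies $ts\in E$.
By (A1), acceptance induces a function $f\colon E\to\{0,1\}$.
Since $(x^j)^\pi=x^\pi$, we have:
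\begin{itemize}
\item $\F$ is loopshift-stable if and only if $f(et)=f(te)$ for all $e\in A$ and $t\in M$ with $et\in E$;
\item $\F$ is power-stable if and only if $f(x)=f(x^\pi)$ for all $x\in E$.
\end{itemize}

\subsection{Deciding power-stability in linear time}\label{sec:power}

Multiplying two arbitrary elements of $M$ may take $k$ table lookups, so we cannot afford even to square every element.
Instead we use the \emph{shift graph}.
Its vertex set is $E$, and it has an edge $et\xrightarrow{e}te$ for all $e\in A$ and $t\in M$ with $et\in E$.
It can be read off the Cayley graphs in time $O(|\Sigma|nk)$.
We write $y\xrightarrow{v}z$ for a walk with label $v\in A^*$, and call the strongly connected components simply \emph{components}.

\begin{lemma}\label{lem:shift}
\begin{enumerate}
\item[(a)] Every edge lies inside a component. If $y$ and $z$ are in the same component, then so are $y^\pi$ and $z^\pi$.
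\item[(b)] If $y\xrightarrow{v}z$, then $yv=vz$.
\item[(c)] If $y\xrightarrow{v}y$, then $(yv)^\pi=y^\pi$. In particular, $yv\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) To return from $te$ to $et$, write $t$ as a word over $A$ and move its letters to the end one at a time.
Furthermore, for $s=t(et)^{\pi-1}$ we have $(et)^\pi=es$ and $(te)^\pi=se$, so these two powers are joined by an edge.

(b) For one edge this is $(et)e=e(te)$, and the general case follows by induction.

(c) We may assume that the walk $y_0,\dots,y_r$ has length $r\ge1$.
Write $y_{i-1}=e_it_i$ and $y_i=t_ie_i$, and put $v=e_1\cdots e_r$ and $t=t_r\cdots t_1$.
From $y_0^r=e_1y_1^{r-1}t_1$ and $y_r^r=t_ry_{r-1}^{r-1}e_r$, induction gives $y_0^r=vt$ and $y_r^r=tv$.
Since $y_0=y_r=y$, the elements $v$ and $t$ commute, and $y^\pi=v^\pi t^\pi$.
By (b), $v$ also commutes with $y$.
Hence $(yv)^\pi=v^\pi y^\pi=v^\pi t^\pi=y^\pi$.
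\end{proof}

Thus multiplying $x$ by the label of a closed walk preserves $x^\pi$.
If the product is strictly below $x$, we have made progress towards $x^\pi$.
The following lemma shows that it suffices to try one closed walk per edge.

\begin{lemma}\label{lem:key}
Let $C$ be a component, let $x\in C$, and let $J$ be the $\mathsf J$-class of $x$.
For every $y\in C$, fix walks $x\xrightarrow{u_y}y$ and $y\xrightarrow{v_y}x$.
Suppose that
\begin{equation}\label{eq:test}
xu_y\in J\quad\text{and}\quad ev_zx\in J\qquad\text{for every edge }y\xrightarrow{e}z\text{ of }C .
\end{equation}
Then $x^2\in J$.
\end{lemma}
\begin{proof}
We prove the following claim by induction on the length of $w\in A^*$:
\[
\text{if } y\in C\cap J\text{ and }y\in wM,\text{ then }yw\in J .
\]
The lemma is the case in which $y=x$ and $w$ represents $x$.

The claim is trivial for the empty word.
Let $w=ew'$, and write $y=et$ with $t\in w'M$.
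Put $z=te$, so that $y\xrightarrow{e}z$, and let $c=v_zu_y$.
Then $g=ec$ labels a closed walk at $y$, and $ce$ labels a closed walk at $z$.
By Lemma~\ref{lem:shift}(b), $g$ commutes with $y$, and $ce$ commutes with $z$.

We first show that $yg\in J$.
By~\eqref{eq:test} and (G2), we have $ev_zx\gL x$.
Lemma~\ref{lem:shift}(b) and (G1) then give
\[
yg=y\,ev_z\,u_y=ev_z\,x\,u_y\;\gL\;xu_y\in J .
\]
Since $y$ and $yec$ lie in $J$, so does $ye$.

Next we show that $yg^\pi=y$.
As $yg=gy$ lies in $My\cap J$, fact (G2) gives an element $m$ with $y=myg$.
Iterating this equation yields $y=m^\pi yg^\pi$, and $g^\pi$ is idempotent.

Now consider $z'=tg^\pi e$.
Because $e(tg^\pi)=yg^\pi=y$, there is an edge $y\xrightarrow{e}z'$, and so $z'\in C$.
We have $ez'=yg^\pi e=ye$.
Using $ez=ye$, we also have
\[
z'=t(ec)^\pi e=z(ce)^\pi=(ce)^\pi z=(ce)^{\pi-1}c\,ye .
\]
Therefore $z'\gL ye$, and in particular $z'\in C\cap J$.
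Moreover $z'\in tM\subseteq w'M$.
The induction hypothesis gives $z'w'\in J$, and (G1) gives $yw=yew'\gL z'w'$.
\end{proof}

\begin{lemma}\label{lem:power}
Let $\F$ be loopshift-stable.
Given the Cayley graphs of $M$, in time $O(|\Sigma|nk)$ we can either confirm that $\F$ is power-stable, or find $y,y'\in E$ with $y^\pi=y'^\pi$ and $f(y)\ne f(y')$.
\end{lemma}
\begin{proof}
The non-zero $\mathsf L$-, $\mathsf R$- and $\mathsf J$-classes are the strongly connected components of the left Cayley graph, the right Cayley graph, and their union.
We compute them in linear time and obtain the $\mathsf H$-classes by radix sorting.
A topological order of the $\mathsf J$-classes gives each element a \emph{rank}, such that $x$ has smaller rank than $y$ whenever $x$ is strictly below $y$.

For each component $C$ of the shift graph, choose $x=x_C\in C$ of least rank.
Take the walks $u_y$ from a search tree leading out of $x$, and the walks $v_y$ from a search tree leading into $x$.
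Each product $xu_y$ is obtained from that of the parent of $y$ by one right multiplication, and each $v_yx$ by one left multiplication.
So we can test~\eqref{eq:test} in time linear in the number of edges of $C$.
There are two cases.
\begin{enumerate}
\item[(i)] The test fails at an edge $y\xrightarrow{e}z$.
Then $c=u_yev_z$ labels a closed walk at $x$ of length less than $2|C|$, and we compute $x'=xc$.
Since $x'=(xu_y)ev_z=u_y(ev_zx)$, it is strictly below $x$.
By Lemma~\ref{lem:shift}(c), $x'^\pi=x^\pi$.
We check that $f(x')=f(x)$.
\item[(ii)] The test succeeds.
By Lemma~\ref{lem:key} and (G3), the $\mathsf H$-class of $x$ is a group, it contains $x^\pi$, and all its elements have the $\pi$-th power $x^\pi$.
We check that $f$ is constant on it, scanning each $\mathsf H$-class at most once overall.
\end{enumerate}
The total time is $O(|\Sigma|nk)$, and a failed check provides $y$ and $y'$.

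Suppose that all checks succeed.
We show $f(y)=f(y^\pi)$ for all $y\in C$ by induction on the rank of $x=x_C$.
By loopshift-stability, $f$ is constant on components.
By Lemma~\ref{lem:shift}(a), it thus suffices to consider $y=x$.
In case (ii), the equation $f(x)=f(x^\pi)$ has been checked.
In case (i), the component of $x'$ has a smaller least rank than $C$, and so
$f(x)=f(x')=f(x'^\pi)=f(x^\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}(1)]
Apply Lemmas~\ref{lem:loopshift}, \ref{lem:adm} and~\ref{lem:power} in this order.
Correctness follows from Lemma~\ref{lem:char}.
For the prefix $u$ of a witness we take a shortest word reaching the relevant state of $\T$.

It remains to turn $y,y'$ from Lemma~\ref{lem:power} into a witness.
Both are closed paths at the same state $q$.
The closed paths at $q$ form a subsemigroup of $M$ with at most $k$ elements, in which we can multiply in time $O(k)$ by following an access word.
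For $i\ge k$, the powers $y^i$ and $y'^i$ lie in the $\mathsf H$-class of $y^\pi$, which is a group.
We locate this group by squaring $y$ repeatedly, and read off its order $h\le k$.
Let $j<2k$ be the least multiple of $h$ with $j\ge k$.
Then $y^j=y'^j=y^\pi$.
We compute this element with $O(\log k)$ multiplications.
Its $f$-value differs from $f(y)$ or from $f(y')$, and the corresponding access word is the period $x$ of the witness.
\end{proof}

\subsection{Large alphabets, small space, and the tracking convention}\label{sec:variants}

\begin{proof}[Proof of Theorem~\ref{thm:sat}(2)]
In each $S_q$, merge the states whose access words are $\approx$-equivalent.
This is DFA minimization, starting from the partition by $\tau$ and, among the states with $\tau(s)=q$, by acceptance.
Hopcroft's algorithm~\cite{Hop71} needs time $O(|\Sigma|nk\log k)$ in total, and the answers on normalized pairs are unchanged.
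Recompute the access words and the maps $\lambda_e$.

The equality relation satisfies (A1) and (A3).
If $\F$ is loopshift-stable, then it also satisfies (A2), by the first claim of Lemma~\ref{lem:adm}.
So we may reject if (A2) fails.
If (A2) holds, then $M$ is defined, loopshift-stability can be checked on the edges of the shift graph, and Lemma~\ref{lem:power} finishes the test in time $O(|\Sigma|nk)$.

To test (A2), choose independent random bits $\xi_e,\eta_s,\zeta_b,\rho_t$, indexed by transitions $e$, progress states $s,t$, and letters $b$.
Evaluate, modulo $2$,
\[
\sum_{e,s,b}\xi_e\,\eta_s\,\zeta_b\,\bigl(\rho_{\lambda_e(s\cdot b)}-\rho_{\lambda_e(s)\cdot b}\bigr),
\]
where the sum ranges over the triples that occur in (A2).
With $g(t)=\sum_e\xi_e\rho_{\lambda_e(t)}$ and $h(t)=\sum_b\zeta_b\rho_{t\cdot b}$, it equals
\[
\sum_{s,b}\eta_s\zeta_b\,g(s\cdot b)-\sum_{e,s}\xi_e\eta_s\,h(\lambda_e(s)),
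\]
so the evaluation takes time $O(|\Sigma|nk)$.
If (A2) holds, the value is $0$.
Otherwise the sum is a non-zero multilinear polynomial of degree $4$, and takes the value $1$ with probability at least $1/16$.
Eleven repetitions reduce the error below $1/2$.
In case of an error the remaining steps may be meaningless, so we stop them at their time bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}(3)]
As \NL{} is closed under complement~\cite{Imm88,Sze88}, it suffices to recognize the FDFAs that are not saturated.
The machine guesses a path to a state $q$ of $\T$, and then guesses one of the following, letter by letter:
\begin{itemize}
\item a violation of loopshift-stability at $q$; or
\item non-empty words $x_1,\dots,x_j$ that all loop on $q$ and all reach the same state of $\D_q$ from its initial state, such that $\F(q,x_1\cdots x_j)\ne\F(q,x_1)$.
\end{itemize}
In both cases it stores a constant number of states and letters.
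If $\F$ is not saturated, some guess succeeds by Lemma~\ref{lem:char}, with equal words $x_i$ in the second case.
If $\F$ is saturated, then Lemma~\ref{lem:congr}, which does not use tracking, allows us to replace each $x_i$ by $x_1$.
Thus $\F(q,x_1\cdots x_j)=\F(q,x_1^j)=\F(q,x_1)$, and no guess succeeds.

For hardness, we reduce from reachability between two distinct vertices of an acyclic graph of out-degree at most two.
Read the graph as a DFA over two letters, with a rejecting sink for the missing edges, the source as initial state and the target as only final state.
Use it as the progress DFA for a trivial $\T$.
Its language is finite, so the FDFA is saturated if and only if this language is empty.
\end{proof}

The product that enforces tracking multiplies $k$ by $n$.
This factor cannot be avoided under the strong exponential time hypothesis (SETH).

\begin{proposition}\label{prop:seth}
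Without the tracking convention, saturation over a fixed alphabet is decidable in time $O(n^2k\,\alpha(nk))$.
Unless SETH fails, it is not decidable in time $O((n^2k)^{1-\delta})$ for any $\delta>0$, even over three letters.
\end{proposition}
\begin{proof}
The upper bound is Theorem~\ref{thm:sat}(1) applied to the product.
For the lower bound, let $U,V,W\subseteq\{0,1\}^d$ be sets of size $m$.
Under SETH, no algorithm decides in time $O(m^{3-\delta}d^{O(1)})$ whether there are $u\in U$, $v\in V$, $w\in W$ with $u_iv_iw_i=0$ for all $i$~\cite{Wil05,Vas18}.

From its initial state, $\T$ reads a word $v_1b_1\cdots v_db_d$ with $v\in V$ and arbitrary bits $b_i$, using the prefix tree of $V$.
It then reads a word $u\in U$, using the prefix tree of $U$, and reaches a state $q_u$.
From $q_u$, the letter $\#$ leads to the initial state.
All other transitions lead to a sink.
The DFA $\D_{q_u}$ accepts the words $\#v_1w_1\cdots v_dw_dz$ with $w\in W$, $v,z\in\{0,1\}^d$, and $u_iv_iw_i=0$ for all $i$.
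It uses the prefix tree of $W$ and remembers one bit.
The other progress DFAs accept nothing.
Thus $n,k\in O(md)$, and the construction takes time $O(m^2d^2)$.

A word accepted by $\D_{q_u}$ loops on $q_u$ exactly if $v\in V$ and $z=u$.
All progress languages are finite, so the FDFA is saturated if and only if it accepts no normalized pair, that is, if and only if there is no such triple.
\end{proof}

\section{Full Saturation}\label{sec:full}

\begin{theorem}\label{thm:full}
\begin{enumerate}
\item Deciding whether an FDFA is fully saturated is \PSPACE-complete. It remains \PSPACE-hard for saturated FDFAs over two letters.
\item Every FDFA of size $(n,k)$ that is not fully saturated has a witness with prefixes of length at most $n$ and periods of length at most $k^{n+1}$.
\item For every prime $n$, there is a saturated FDFA over two letters, of size $(n,k)$ with $k\in O(n^3\log^2n)$, that is not fully saturated and whose witnesses all have length at least $n!\ge k^{\Omega(n)}$.
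\end{enumerate}
\end{theorem}

The third item contradicts the part of~\cite[Theorem~1]{BLLS25} on full saturation without any complexity assumption.
The gap is in Appendix~A of the arXiv version, where the monoid property of progress DFAs is claimed both for normalized and for arbitrary pairs.
Its proof shifts a word $y_1$ into the prefix $u$ and then uses $\T(uy_1)=\T(u)$.
This equation is available only for normalized pairs.

\subsection{Full saturation is \PSPACE-complete}

All lower bounds come from one construction.
Let $p$ be a prime.
For $j\in\mathbb Z_p$, let $K_j=h_j^{-1}(P_j)$, where $h_j\colon\Gamma^*\to M_j$ is a morphism into a monoid with at most $m$ elements and $P_j\subseteq M_j$.
Put $K=\bigcap_jK_j$ and $\Sigma=\Gamma\cup\{\#\}$ for a new letter $\#$.
Define
\[
L=\{\,w_0\#w_1\#w_2\#\cdots\mid w_i\in\Gamma^*\text{ for all }i,\text{ and }w_i\in K_{i\bmod p}\text{ for all but finitely many }i\,\}.
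\]
Let $\T$ count the letters $\#$ modulo $p$.

\begin{lemma}\label{lem:gadget}
One can construct in polynomial time a saturated FDFA $\F=(\T,\D)$ of size $(p,k)$, with $k\le m+2pm^2$, that accepts a pair $(u,x)$ if and only if it is normalized and $ux^\omega\in L$.
It is fully saturated if and only if $K=\emptyset$.
Every witness has a period that is longer than some word of $K$.
\end{lemma}
\begin{proof}
If $x$ contains no $\#$, then $ux^\omega\notin L$.
Otherwise write $x=v_0\#v_1\cdots\#v_r$ with $r\ge1$ and $v_s\in\Gamma^*$, and let $i=\T(u)$.
After the first $\#$ of the periodic part, the blocks of $ux^\omega$ repeat the sequence
\[
v_1,\ \dots,\ v_{r-1},\ v_rv_0 .
\]
The pair is normalized exactly if $p$ divides $r$.
In that case $ux^\omega\in L$ if and only if $v_s\in K_{i+s}$ for $0<s<r$, and $v_rv_0\in K_i$.

The DFA $\D_i$ checks these conditions.
Before the first $\#$ it computes $h_i(v_0)$.
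After the $s$-th $\#$ it stores $h_i(v_0)$, the residue $j=i+s$, the image of the current block under $h_j$, and a bit recording whether one of $v_1,\dots,v_{s-1}$ has failed its test.
It accepts if it has read a $\#$, no test has failed, $j=i$, and $h_i(v_r)h_i(v_0)\in P_i$.
It has at most $m+2pm^2$ states and tracks $\T$.
On normalized pairs the answer depends only on $ux^\omega$, so $\F$ is saturated.

If $w\in K$, then $(\#w)^\omega\in L$.
So $\F$ accepts $(\eps,(\#w)^p)$ and rejects $(\eps,\#w)$, and it is not fully saturated.

Conversely, consider a witness.
Its accepted pair describes a word of $L$.
Its rejected pair $(u,x)$ describes the same word and hence is not normalized.
So the number $r$ of letters $\#$ in $x$ is not divisible by $p$.
The block $v_rv_0$ recurs at distance $r$.
Since $p$ is prime, it occurs infinitely often at every residue modulo $p$.
Hence $v_rv_0\in K$, and $|x|>|v_rv_0|$.
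\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
For (3), let $p=n$ and $\Gamma=\{a\}$.
Let $K_j=(a^{r_j})^+$, where $r_0,\dots,r_{p-1}$ are the first $p$ primes.
The language $K_j$ is recognized by a monoid with $r_j+1\in O(p\log p)$ elements.
The shortest word of $K$ has length $r_0\cdots r_{p-1}\ge p!$, and Lemma~\ref{lem:gadget} gives the claim.

For (2), use Lemma~\ref{lem:char}.
A failure of full loopshift-stability has a short witness by Lemma~\ref{lem:loopshift}.
So let $\F$ be fully loopshift-stable, and let $\F(q,x)\ne\F(q,x^j)$.
The product of all progress DFAs has at most $k^n$ states.
Hence there is a non-empty word $y$ of length at most $k^n$ with $\D_{q'}(y)=\D_{q'}(x)$ for all $q'\in Q$.
For $0\le i<j$,
\[
\F(q,y^ix^{j-i})=\F(q\cdot y^i,\,x\,x^{j-i-1}y^i)=\F(q\cdot y^i,\,y\,x^{j-i-1}y^i)=\F(q,y^{i+1}x^{j-i-1}).
\]
Thus $\F(q,y^j)=\F(q,x^j)\ne\F(q,x)=\F(q,y)$.
Every state in the sequence $\D_q(y),\D_q(y^2),\dots$ occurs among its first $k$ entries, so we may take $j\le k$.

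For membership in \PSPACE, test full loopshift-stability by Lemma~\ref{lem:loopshift}.
To refute full power-stability, guess $q$ and $x$, storing only the map that $x$ induces on the states of $\D_q$, and iterate this map.
Savitch's theorem completes the argument.

For hardness we use the following theorem of Fleischer and Kufleitner~\cite{FK18}.
Given morphisms $h_j\colon\Gamma^*\to M_j$ into finite monoids, presented by multiplication tables, and sets $P_j\subseteq M_j$, it is \PSPACE-complete to decide whether $\bigcap_jh_j^{-1}(P_j)$ is empty.
Repeating a morphism at most doubles their number and makes it prime.
Lemma~\ref{lem:gadget} is then a reduction to full saturation of saturated FDFAs.

It remains to pass to two letters.
Let $\F$ be the FDFA of Lemma~\ref{lem:gadget}, and let $\Sigma=\{c_0,\dots,c_g\}$.
Put $\dec(0^i1)=c_{\min(i,g)}$, and extend $\dec$ to finite and infinite products of such codewords.
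The new leading system $\T'$ stores the state of $\T$ on the decoded complete codewords, and the number of trailing zeros capped at $g$.
The FDFA $\F'$ rejects $(u,x)$ if $x\in0^+$.
For $x=0^i1x'$, it accepts $(u,x)$ if and only if $\F$ accepts
\begin{equation}\label{eq:dec}
\bigl(\dec(u0^i1),\ \dec(x'0^i1)\bigr).
\end{equation}
For this, its progress DFA stores $\min(i,g)$, which together with $\T'(u)$ determines $q=\T(\dec(u0^i1))$.
It then runs $\D_q$ on the decoded complete codewords of $x'$ and counts trailing zeros up to $g$.
This DFA has polynomial size and tracks $\T'$.

The pair~\eqref{eq:dec} describes $\dec(ux^\omega)$, and it is normalized for $\T$ if $(u,x)$ is normalized for $\T'$.
So $\F'$ is saturated, and it is fully saturated if $\F$ is.
If $w\in K$ and $y$ encodes $\#w$, then $(\eps,y)$ and $(\eps,y^p)$ give pairs~\eqref{eq:dec} for $(\#w)^\omega$ whose periods contain $\#$ once and $p$ times, respectively.
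The first is rejected and the second accepted.
Hence $\F'$ is fully saturated if and only if $K=\emptyset$.
\end{proof}

An FDFA becomes a DFA for the words $u\$x$ with $(u,x)$ accepted if we add a $\$$-transition from each $q$ to the initial state of $\D_q$.
Conversely, a DFA $\A$ over $\Sigma\cup\{\$\}$ yields in polynomial time an FDFA $\F_\A$ that accepts $(u,x)$ if and only if $\A$ accepts $u\$x$.
Its leading system is $\A$ restricted to $\Sigma$, and $\D_q$ is the product of this system, started in $q$, with $\A$ started in $q\cdot\$$.
This settles the question from~\cite{CNP93}.

\begin{corollary}
Given a DFA for a subset of $\Sigma^*\$\Sigma^+$, it is \PSPACE-complete to decide whether the membership of $u\$x$ depends only on $ux^\omega$.
\end{corollary}

The hardness relies on counting in the leading system.
Suppose that $\T$ is counter-free, meaning that $q\cdot x^j=q$ with $j\ge1$ implies $q\cdot x=q$.
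Then every pair $(u,x)$ can be shifted to the normalized pair $(ux^n,x)$.
So $\F$ is fully saturated if and only if it is saturated and fully loopshift-stable, which we can decide in time $O(|\Sigma|^2nk\,\alpha(k))$.

\subsection{Application to Learning}

An \emph{active learner}~\cite{Ang87} identifies a regular $\omega$-language $L$ through two kinds of queries.
It may ask whether $ux^\omega\in L$.
It may also submit a hypothesis, and is then told that the hypothesis defines $L$ or is given a pair describing a word on which it is wrong.
Let $N$ be the size of the tables of a smallest fully saturated FDFA for $L$.
The learner runs in \emph{polynomial time} if its time is polynomial in $N$ and in the length of the longest counterexample.
We call it \emph{bounded} if its hypotheses have size polynomial in $N$.

The learner in~\cite[Section~3.2]{BLLS25} is bounded and submits only fully saturated hypotheses.
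The analysis of its running time relies on the test for full saturation.

\begin{theorem}\label{thm:learn}
\begin{enumerate}
\item Unless $\PTIME=\PSPACE$, there is no bounded polynomial-time active learner for the regular $\omega$-languages whose hypotheses and output are fully saturated FDFAs.
\item There is a bounded polynomial-time active learner for the regular $\omega$-languages whose hypotheses and output are saturated FDFAs.
\end{enumerate}
\end{theorem}
\begin{proof}
For a leading system with $n$ states, every pair $(u,x)$ can be replaced by a normalized pair $(ux^i,x^j)$ with $i,j\le n$, computable in polynomial time.

(1) We use such a learner to decide whether a saturated FDFA $\F$ over two letters is fully saturated.
Run the learner on the language $L$ of $\F$.
Answer membership queries by normalizing the pair and evaluating $\F$.
For a hypothesis $\Hyp$, search for a pair that is normalized for $\F$ and on which $\F$ and $\Hyp$ disagree.
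Since $\Hyp$ is fully saturated, such a pair exists exactly if $\Hyp$ does not define $L$.
Products of the leading systems and of the progress DFAs find one of polynomial length in polynomial time.

If $\F$ is fully saturated, then $N$ is at most the size of its tables.
The hypotheses, the counterexamples, and hence the running time of the learner are then bounded by a fixed polynomial in the size of $\F$.
If the learner exceeds this bound, we stop and answer ``no''.
Otherwise it outputs a fully saturated FDFA $\Hyp$ for $L$.
Then $\F$ is fully saturated if and only if $\F$ and $\Hyp$ accept the same pairs, which is again checked with products.
By Theorem~\ref{thm:full}(1), this gives $\PTIME=\PSPACE$.

(2) As in~\cite{FCCTW08,BLLS25}, run Angluin's algorithm~\cite{Ang87} for $L_\$=\{u\$x\mid x\ne\eps,\ ux^\omega\in L\}$.
This language has a DFA with $O(N)$ states, and its membership queries reduce to those for $L$.
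Given a hypothesis $\A$, test whether $\F_\A$ is saturated.

If it is not, Theorem~\ref{thm:sat} provides a witness of polynomial length.
One membership query tells us which of its two pairs $\A$ classifies wrongly, and we return that pair as a counterexample.
If $\F_\A$ is saturated, we submit it, and we stop if it is correct.
Otherwise we normalize the counterexample with respect to $\F_\A$.
By saturation, $\A$ classifies the resulting pair wrongly, and we return it.

Angluin's algorithm thus receives only valid counterexamples, of polynomial length.
It makes $O(N)$ hypotheses with $O(N)$ states each and runs in polynomial time.
At the latest we stop when $\A$ accepts $L_\$$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The two saturation problems for FDFAs have very different complexity.
Saturation is \NL-complete and can be tested in near-linear time, while full saturation is \PSPACE-complete even for FDFAs that are known to be saturated.
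For learning, it is therefore the normalized notion that should be required of hypotheses.

Three quantitative questions about saturation remain.
We do not know whether the factor $\alpha(k)$ can be removed, or whether the linear dependence on $|\Sigma|$ can be achieved deterministically.
Finally, our witnesses are described by $O(n+k)$ letters and one exponent, but the word $x^j$ may have quadratic length when written out.
We leave open whether linear length is always possible.

\begin{thebibliography}{99}
\bibitem{Ang87} D.~Angluin. Learning regular sets from queries and counterexamples. \emph{Inf. Comput.} 75(2), 1987.
\bibitem{ABF18} D.~Angluin, U.~Boker, D.~Fisman. Families of DFAs as acceptors of $\omega$-regular languages. \emph{Log. Methods Comput. Sci.} 14(1), 2018.
\bibitem{BKS26} C.~Baier, S.~Kl\"uppelholz, T.~Spork. Probabilistic model checking via families of deterministic and unambiguous finite automata. CONCUR 2026. arXiv:2606.21976.
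\bibitem{BLLS25} L.~Bohn, Y.~Li, C.~L\"oding, S.~Schewe. Saturation problems for families of automata. ICALP 2025. arXiv:2506.13197.
\bibitem{CNP93} H.~Calbrix, M.~Nivat, A.~Podelski. Ultimately periodic words of rational $\omega$-languages. MFPS 1993.
\bibitem{CV19} V.~Ciancia, Y.~Venema. $\Omega$-automata: a coalgebraic perspective on regular $\omega$-languages. CALCO 2019.
\bibitem{FCCTW08} A.~Farzan, Y.-F.~Chen, E.~M.~Clarke, Y.-K.~Tsay, B.-Y.~Wang. Extending automated compositional verification to the full class of omega-regular languages. TACAS 2008.
\bibitem{FK15} L.~Fleischer, M.~Kufleitner. Efficient algorithms for morphisms over omega-regular languages. FSTTCS 2015. arXiv:1509.06215.
\bibitem{FK18} L.~Fleischer, M.~Kufleitner. The intersection problem for finite monoids. STACS 2018. arXiv:1711.08717.
\bibitem{Hop71} J.~E.~Hopcroft. An $n\log n$ algorithm for minimizing states in a finite automaton. In \emph{Theory of Machines and Computations}, 1971.
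\bibitem{HK71} J.~E.~Hopcroft, R.~M.~Karp. A linear algorithm for testing equivalence of finite automata. Technical report, Cornell University, 1971.
\bibitem{Imm88} N.~Immerman. Nondeterministic space is closed under complementation. \emph{SIAM J. Comput.} 17(5), 1988.
\bibitem{Kla94} N.~Klarlund. A homomorphism concept for $\omega$-regularity. CSL 1994.
\bibitem{KM09} G.~Kudryavtseva, V.~Mazorchuk. On three approaches to conjugacy in semigroups. \emph{Semigroup Forum} 78, 2009.
\bibitem{LM95} D.~Lind, B.~Marcus. \emph{An Introduction to Symbolic Dynamics and Coding}. Cambridge University Press, 1995.
\bibitem{OW20} M.~de Oliveira Oliveira, M.~Wehar. On the fine grained complexity of finite automata non-emptiness of intersection. DLT 2020.
\bibitem{Pin86} J.-\'E.~Pin. \emph{Varieties of Formal Languages}. Plenum, 1986.
\bibitem{RS00} S.~Rajagopalan, L.~J.~Schulman. Verification of identities. \emph{SIAM J. Comput.} 29(4), 2000.
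\bibitem{Sze88} R.~Szelepcs\'enyi. The method of forced enumeration for nondeterministic automata. \emph{Acta Inform.} 26, 1988.
\bibitem{Tar75} R.~E.~Tarjan. Efficiency of a good but not linear set union algorithm. \emph{J. ACM} 22(2), 1975.
\bibitem{Vas18} V.~Vassilevska Williams. On some fine-grained questions in algorithms and complexity. ICM 2018.
\bibitem{Wil05} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theor. Comput. Sci.} 348, 2005.
\end{thebibliography}

\end{document}
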